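\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rank}{\mathrm{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Counting integral points on quadratic twists]
{Counting integral points on quadratic twists by elliptic logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choi proved that the quadratic twist $E_D:y^2=x^3+D^2Ax+D^3B$ of a fixed elliptic curve has $\ll 4^r$ integral points for all large squarefree $D$, where $r$ is the rank of $E_D/\bbq$ and the implied constant is absolute. We give a short proof, which yields the stronger bound $6\cdot 10^9\cdot 3^r$. Apart from textbook facts on elliptic curves and heights, the only input is a quantitative form of Roth's theorem.
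\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic curve
\[E:y^2=x^3+Ax+B,\quad A,B\in\bbz.\]
The set $E(\bbz)$ is finite by a theorem of Siegel \cite{Sie29}, and a conjecture of Lang \cite{Lan78} predicts that on a quasi-minimal model its size is at most exponential in the rank. This is known when the $j$-invariant is non-integral at boundedly many primes (Silverman \cite{Sil87}) and when the Szpiro ratio is bounded (Hindry and Silverman \cite{HS88}). Amoyal \cite{Amo26} has recently treated further families by means of a uniform Mordell--Lang theorem.

Silverman's theorem applies to the quadratic twists
\[E_D:y^2=x^3+D^2Ax+D^3B,\]
where $D$ is a squarefree positive integer. It gives $|E_D(\bbz)|\ll_{A,B}C^r$ with $r=\rank(E_D/\bbq)$. The base $C$ was made explicit by Gross and Silverman \cite{GS95} and lowered to about $25$ by Chi, Lai, and Tan \cite{CLT05}. Chan \cite{Cha22} reached $C=3.8$ for the twists of $y^2=x^3-x$. For arbitrary $E$, Choi \cite[Theorem~1.1]{Cho25} showed that $|E_D(\bbz)|\ll 4^r$, with an absolute and effective implied constant, once $D$ is large in terms of $A,B$. That bound has been applied to the average and the higher moments of $|E_D(\bbz)|$ in \cite{Cho25,Cho26}.

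Choi's proof distinguishes four ranges of heights and uses several gap principles, the Kabatiansky--Levenshtein bound for spherical codes, and estimates for the addition law, for division polynomials, and for the separation of their roots. The purpose of this paper is to give a proof which needs one gap principle and none of the other tools just listed. It also improves the base.

\begin{theorem}\label{main}
For every $E$ as above there is a constant $D(A,B)$ such that
\[|E_D(\bbz)|\leq 6\cdot 10^9\cdot 3^{\rank(E_D/\bbq)}\]
for all squarefree integers $D\geq D(A,B)$.
\end{theorem}

\begin{rmk}
Theorem~\ref{main} contains \cite[Theorem~1.1]{Cho25}, including the effectivity of the implied constant. Both proofs quote the same quantitative Roth's theorem, due to Evertse \cite{Eve10}.
\end{rmk}

To prove Theorem~\ref{main}, we embed $E_D(\bbq)$ in $E(\bbc)$ and pass to the group $\Gamma\subset\bbc$ of all elliptic logarithms of its points. This group is free of rank $r+2$. We represent an integral point by its shortest logarithm $z$, and measure it by $\ell(z)=\log(D/|z|^2)$ instead of by its canonical height. The cosets of $3\Gamma$ divide the integral points into at most $3^{r+2}$ classes. In a class $\cC$ we take $z_0$ with $\ell(z_0)$ least, and split $\cC$ in two:
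\begin{equation}\label{partition}
\begin{split}
\cC_{small}&:=\{z\in\cC\mid \ell(z)\leq 100\,\ell(z_0)\},\\
\cC_{large}&:=\{z\in\cC\mid \ell(z)>100\,\ell(z_0)\}.
\end{split}
\end{equation}
We show that both parts have absolutely bounded size.

For $\cC_{small}$, the key is the inequality $\hat h(w)\geq\frac14\ell(w)-O(1)$, valid on $\Gamma$ away from the $2$-torsion. Applied to $w=(z-z')/3$, it shows that two points of a class with $\ell\approx T$ have a difference of canonical height at least about $\frac94T$. The points themselves have height at most about $T$. Since $\frac94>2$, they form an obtuse angle, and so there are few of them. For $\cC_{large}$, the rational number $\wp((z_0-z)/3)$ is very close to the algebraic number $\wp(z_0/3)$, and Roth's theorem applies.

Several of these ideas come from earlier work. Counting integral points by repulsion in the Mordell--Weil lattice is the method of \cite{Sil87,Hel04,HV06}. The key inequality refines Helfgott's bound $\hat h\geq\frac14\log D-O(1)$ \cite[Section~4]{Hel04}, and we prove it by duplication, as is done for the congruent number curve in \cite[Section~3]{Cha22}; see also \cite{BST00}. Chan \cite[Section~5]{Cha22} obtains a gap principle for points with $x>D^{2+\epsilon}$ by halving their difference and choosing a half near the origin. Choi \cite[Section~5]{Cho25} finds obtuse angles in cosets of $4E_D(\bbq)$ for points of height at most $1.5\log D$. The treatment of large points is Siegel's classical argument, with division by $3$ as in Alpoge \cite{Alp14} and \cite{Cho25}. What we add is to combine the contributions of the infinite place and of the primes dividing $D$ in one lower bound, and to take cosets in $\Gamma$ rather than in $E_D(\bbq)$. One gap principle then holds at every height, and the right division point is selected automatically.

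\section{Notations}

Put $f(x)=x^3+Ax+B$ and $\Delta=-16(4A^3+27B^2)$. Constants implied by $O(\cdot)$ depend on $A,B$ alone, and so does the threshold in the phrase ``for sufficiently large $D$''. The standard facts recalled in this section can be found in \cite[Chapters~VI and~VIII]{Sil09}.

Let $\Lambda\subset\bbc$ be the lattice whose Weierstrass function satisfies $\wp'^2=4f(\wp)$. Then
\[\pi:\bbc\longrightarrow E(\bbc),\quad z\longmapsto(\wp(z),\wp'(z)/2)\]
is a surjective homomorphism with kernel $\Lambda$. Write $\|z\|$ for the distance from $z$ to $\Lambda$. The only pole of $\wp$ on the compact torus $\bbc/\Lambda$ is a double pole at $0$, so for $z\notin\Lambda$,
\begin{equation}\label{wp}
\log\max\{1,|\wp(z)|\}=-2\log\|z\|+O(1),\qquad \wp'(z)=O(\|z\|^{-3}).
\end{equation}

We denote by $h$ the absolute logarithmic Weil height. If $\pi(z)$ is an algebraic point, $\hat h(z)$ stands for its canonical height on $E$, normalized so that
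\begin{equation}\label{canonical}
\hat h(z)=h(\wp(z))+O(1),\quad z\notin\Lambda.
\end{equation}
It is a non-negative quadratic form which vanishes on $\Lambda$.

The map $\iota_D(x,y)=(x/D,y/D^{3/2})$ is an isomorphism from $E_D$ to $E$ over $\bbq(\sqrt D)$. Define
\[\Gamma:=\pi^{-1}\bigl(\iota_D(E_D(\bbq))\bigr).\]
This group is torsion-free and $\Gamma/\Lambda\cong E_D(\bbq)$. Hence $\Gamma\cong\bbz^{r+2}$, where $r=\rank(E_D/\bbq)$. Note that $\wp$ takes rational values on $\Gamma\setminus\Lambda$.

For each $P\in E_D(\bbz)$, choose one $z\in\Gamma$ with $\pi(z)=\iota_D(P)$ and $|z|=\|z\|$. Let $\cZ$ be the set of these numbers. They lie outside $\Lambda$ and are distinct modulo $\Lambda$. For any complex $z\neq0$, define
\[\ell(z):=\log\frac{D}{|z|^2}.\]
If $z\in\cZ$ represents $P$, then $\wp(z)=x(P)/D$, and \eqref{wp} gives
\begin{equation}\label{ell}
\ell(z)=\log\max\{D,|x(P)|\}+O(1)\geq\log D-O(1).
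\end{equation}
Thus $\ell$ tends to infinity with $D$, uniformly on $\cZ$. We use this to absorb error terms.

A \emph{class} is a non-empty intersection of $\cZ$ with a coset of $3\Gamma$. There are at most $3^{r+2}$ classes. By \eqref{ell}, only finitely many elements of $\cZ$ have $\ell$ below a given bound. So in each class $\cC$ we may fix an element $z_0$ at which $\ell$ is least, and define $\cC_{small}$ and $\cC_{large}$ by \eqref{partition}.

\section{Preliminary lemmas}

For $z\in\Gamma\setminus\Lambda$, let $d(z)\geq1$ be the denominator of $\wp(z)$ in lowest terms. Since $h(\wp(z))=\log d(z)+\log\max\{1,|\wp(z)|\}$, the estimates \eqref{wp} and \eqref{canonical} give
\begin{equation}\label{height}
\hat h(z)=\log\frac{d(z)}{\|z\|^2}+O(1).
\end{equation}
We draw two consequences. The first is for integral points.

\begin{lemma}\label{upper}
If $z\in\cZ$, then
\[\ell(z)-\log D-O(1)\leq\hat h(z)\leq\ell(z)+O(1).\]
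\end{lemma}
\begin{proof}
In \eqref{height} we have $\|z\|=|z|$, and $1\leq d(z)\leq D$ because $D\wp(z)\in\bbz$.
\end{proof}

The second is for arbitrary rational points.

\begin{lemma}\label{lower}
If $w\in\Gamma$ and $2w\notin\Lambda$, then
\[\hat h(w)\geq\frac14\ell(w)-O(1).\]
\end{lemma}
\begin{proof}
Put $t=\wp(w)\in\bbq$, so that $f(t)=y^2/D^3$ for some non-zero $y\in\bbq$. The duplication formula reads
\[\wp(2w)=\frac{f'(t)^2-8tf(t)}{4f(t)},\]
and its numerator is a monic quartic in $t$ with integer coefficients.

Let $p$ be a prime dividing $D$ but not $\Delta$; in particular $p\neq2$. If $v_p(t)<0$, then $v_p(\wp(2w))=v_p(t)<0$. Suppose $v_p(t)\geq0$. As $D$ is squarefree, $v_p(f(t))$ is odd, and hence positive. Since $f$ has no repeated root modulo $p$, the number $f'(t)$ is a $p$-adic unit. So the numerator is a unit, and again $v_p(\wp(2w))<0$.

Every such $p$ therefore divides $d(2w)$, which gives $d(2w)\geq D/|\Delta|$. Since $\|2w\|\leq2|w|$, it follows from \eqref{height} that $4\hat h(w)=\hat h(2w)\geq\ell(w)-O(1)$.
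\end{proof}

\section{Bound for small points}

Together, the two lemmas give the gap principle.

\begin{lemma}\label{gap}
Let $D$ be sufficiently large. For every class $\cC$ and every $T>0$, at most $200$ elements $z\in\cC$ satisfy $T\leq\ell(z)\leq1.1T$.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_n$ be distinct such elements, with $n>4$. By \eqref{ell}, $T$ is large when $D$ is large.

Fix $i$. The $z_j$ are distinct modulo $\Lambda$, and $\frac12\Lambda/\Lambda$ has four elements, so at least $n-4$ indices $j$ satisfy $2(z_i-z_j)\notin\Lambda$. For such $j$, the number $w=(z_i-z_j)/3$ lies in $\Gamma$, and $2w\notin\Lambda$. Moreover $|w|\leq\max\{|z_i|,|z_j|\}$, so $\ell(w)\geq T$. By Lemma~\ref{lower},
\[\hat h(z_i-z_j)=9\hat h(w)\geq\frac94T-O(1).\]
On the other hand, $\hat h$ is a non-negative quadratic form, so Lemma~\ref{upper} gives
\[\sum_{i,j}\hat h(z_i-z_j)=2n\sum_i\hat h(z_i)-2\hat h\Bigl(\sum_iz_i\Bigr)\leq n^2\bigl(2.2T+O(1)\bigr).\]
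Hence $n(n-4)(2.25T-O(1))\leq n^2(2.2T+O(1))$. For sufficiently large $D$ we obtain
\[1-\frac4n\leq\frac{44}{45}+O(1/T)\leq\frac{49}{50},\]
that is, $n\leq200$.
\end{proof}

The summation in this proof is the classical way of bounding a set of vectors with pairwise obtuse angles; compare Rankin \cite{Ran55}.

\begin{proposition}\label{small}
For sufficiently large $D$, every class $\cC$ satisfies
\[|\cC_{small}|\leq9800.\]
\end{proposition}
\begin{proof}
Since $1.1^{49}>100$, the interval $[\ell(z_0),100\,\ell(z_0)]$ is covered by $49$ intervals of the form $[T,1.1T]$. Apply Lemma~\ref{gap} to each of them.
\end{proof}

\section{Diophantine approximations}

Fix a class $\cC$, and put
\[\xi:=\wp(z_0/3),\qquad\alpha:=(\xi+\overline{\xi})/2.\]
We take the real part only because Theorem~\ref{Roth} below is stated for real numbers. If $z_0$ represents $R\in E_D(\bbz)$, then $D\xi$ is the $x$-coordinate of one of the nine points $S\in E_D(\overline{\bbq})$ with $3S=R$. The Galois group of $\overline{\bbq}/\bbq$ permutes these points. So $\xi$ has degree at most $9$, and $\alpha$ is a real algebraic number of degree at most $81$.

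\begin{lemma}\label{approximation}
Let $D$ be sufficiently large, let $z\in\cC_{large}$, and put $w=(z_0-z)/3$. Then $w\in\Gamma\setminus\Lambda$, and the rational number $\beta=\wp(w)$ satisfies
\begin{equation}\label{system}
h(\beta)\geq\max\{h(\alpha),\log2\},\qquad|\alpha-\beta|\leq e^{-3h(\beta)}.
\end{equation}
\end{lemma}
\begin{proof}
We have $w\in\Gamma$ by the definition of a class. Write $L=\ell(z)$. Then $\ell(z_0)<0.01L$, and so $\log D\leq0.01L+O(1)$ by \eqref{ell}.

We begin with the heights. By Lemma~\ref{upper},
\[0.99L-O(1)\leq\hat h(z)\leq L+O(1),\qquad\hat h(z_0)\leq0.01L+O(1).\]
For sufficiently large $D$, the triangle inequality for $\hat h^{1/2}$ gives
\[0.88\sqrt L\leq3\,\hat h(w)^{1/2}\leq1.12\sqrt L,\]
so that $0.086L\leq\hat h(w)\leq0.14L$. In particular $w\notin\Lambda$, and by \eqref{canonical},
\begin{equation}\label{beta}
L/12\leq h(\beta)\leq L/7.
\end{equation}
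The first inequality of \eqref{system} follows, because
\[h(\alpha)\leq2h(\xi)+\log4=\frac29\hat h(z_0)+O(1)\leq\frac{L}{450}+O(1).\]

We turn to the distance. For sufficiently large $D$ we have $|z/z_0|=e^{(\ell(z_0)-L)/2}\leq1/2$. Every $u$ on the segment from $z_0/3$ to $w$ satisfies $|3u-z_0|\leq|z|$, and therefore
\[3\|u\|\geq\|3u\|\geq\|z_0\|-|z|\geq|z_0|/2.\]
The segment has length $|z|/3$. Integrating $\wp'$ along it and using \eqref{wp}, we find
\[|\alpha-\beta|\leq|\xi-\beta|=O\bigl(|z|\,|z_0|^{-3}\bigr).\]
Finally,
\[|z|\,|z_0|^{-3}=D^{-1}e^{(3\ell(z_0)-L)/2}\leq e^{-0.485L},\]
while $3h(\beta)\leq0.43L$ by \eqref{beta}. This proves the second inequality of \eqref{system} for sufficiently large $D$.
\end{proof}

\section{Quantitative Roth's theorem}

The solutions of \eqref{system} are counted by the following result of Evertse, which is \cite[Theorem~1.1]{Eve10} with $\delta=1$.

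\begin{theorem}\label{Roth}
Let $\alpha$ be any real algebraic number of degree $d\geq2$. Then \eqref{system} has at most
\[2^{25}\log(2d)\log\log(2d)\]
solutions $\beta\in\bbq$.
\end{theorem}

If $\alpha$ is rational, then \eqref{system} has no solution $\beta\neq\alpha$, since such a solution would satisfy $|\alpha-\beta|\geq e^{-h(\alpha)-h(\beta)}>e^{-3h(\beta)}$. Consequently, for every real $\alpha$ of degree at most $81$, the system \eqref{system} has fewer than $3\cdot10^8$ rational solutions.

\section{Bound for large points}

\begin{proposition}\label{large}
For sufficiently large $D$, every class $\cC$ satisfies
\[|\cC_{large}|\leq6\cdot10^8.\]
\end{proposition}
\begin{proof}
Lemma~\ref{approximation} attaches to each $z\in\cC_{large}$ a solution $\beta=\wp(w)$ of \eqref{system}, where $\alpha$ depends only on $\cC$. By the previous section, fewer than $3\cdot10^8$ values of $\beta$ occur. Each value determines $w$ modulo $\Lambda$ up to sign, and so leaves at most two possibilities for $z=z_0-3w$ modulo $\Lambda$. The elements of $\cZ$ are distinct modulo $\Lambda$, and the bound follows.
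\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are at most $3^{r+2}$ classes. By Propositions~\ref{small} and~\ref{large}, for sufficiently large $D$,
\[|E_D(\bbz)|=|\cZ|\leq3^{r+2}(9800+6\cdot10^8)\leq6\cdot10^9\cdot3^r.\qedhere\]
\end{proof}

\end{document}
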